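# Sharp uniqueness and exact multiplicity of positive radial solutions on spherical annuli

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\Delta u-\lambda u+u^p=0$ has at most one positive radial Dirichlet solution on every annulus of $\mathbb S^N$ if and only if $(N-2)p\le N+2$ and $\lambda(p-1)\le N$. This solves a problem left open by Shioji, Tanaka and Watanabe for symmetric annuli in $\mathbb S^3$. Where they obtain at least three solutions, we show that there are exactly three. Where they obtain at least five, we obtain at least seven, apart from a discrete set of exponents.

## 1. Introduction

Let $N\ge2$, $p>1$ and $\lambda\in\mathbb R$, and let $\tau$ be the distance from the north pole of $\mathbb S^N$. The radial equation is

$$u''+(N-1)\cot\tau\,u'-\lambda u+|u|^{p-1}u=0. \tag{1}$$

For $0<a<b<\pi$, a *Dirichlet solution* on $(a,b)$ is a solution that is positive in $(a,b)$ and vanishes at $a$ and $b$. Let $n(a,b)$ be the number of these, and put $n_\varepsilon=n(\varepsilon,\pi-\varepsilon)$. It is standard that $n(a,b)\ge1$ exactly when $\lambda>-\lambda_1$, where $\lambda_1$ is the first Dirichlet eigenvalue of the annulus.

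*Even* means invariant under $\tau\mapsto\pi-\tau$. Morse index and nondegeneracy always refer to radial functions. "Small $\varepsilon$" means below a threshold depending on $N,p,\lambda$. We write

$$p_S=\frac{N+2}{N-2}\ \ (p_S=\infty\text{ if }N=2),\qquad \Lambda_j=j(j+N-1),\qquad u_*=\lambda^{1/(p-1)}\ \ (\lambda>0).$$

### Previous results

The best results known to us on $n_\varepsilon$ are those of Shioji, Tanaka and Watanabe [STW, Theorem 1]. For $N=3$, $-\lambda_1<\lambda\le1$ and small $\varepsilon$, they prove the following.

- $n_\varepsilon=1$ if $\lambda\le0$, or if $0<\lambda\le\frac34$ and $p\le5$. The second case comes from Shioji and Watanabe [SW, Theorem 13].
- $n_\varepsilon=1$ if $\frac34<\lambda\le1$ and
$$p\le I(\lambda)=\frac{7-6\lambda-\cos(\pi\sqrt{1-\lambda})}{2\lambda-1-\cos(\pi\sqrt{1-\lambda})},\qquad I(1):=\frac{\pi^2+12}{\pi^2-4}\approx3.73.$$
- $n_\varepsilon\ge3$, with exactly one even solution, if $\frac34<\lambda\le1$ and $1+3/\lambda<p\le5$.
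- $n_\varepsilon\ge5$ if $\lambda>0$ and $p>5$.

They leave open where uniqueness breaks down in the interval $[I(\lambda),1+3/\lambda]$; see [STW, Remark 1(2)].

### New results

**Theorem 1.** *We have $n(a,b)\le1$ for all $0<a<b<\pi$ if and only if*
$$p\le p_S\quad\text{and}\quad\lambda(p-1)\le N. \tag{H}$$
*Under* (H), *every Dirichlet solution is nondegenerate.*

The open threshold is therefore $p=1+3/\lambda$, and uniqueness holds at the threshold itself.

**Theorem 2.**

(a) *If $\lambda\le0$, then $n_\varepsilon\le1$ for all $p>1$ and all $\varepsilon\in(0,\pi/2)$.*

(b) *If $\lambda(p-1)>N$, then $n_\varepsilon\ge3$ for small $\varepsilon$.*

(c) *Let $\lambda>0$, $p>p_S$, and let $\varepsilon$ be small. There are at least three even and two non-even Dirichlet solutions on $(\varepsilon,\pi-\varepsilon)$. If $\Lambda_j<\lambda(p-1)<\Lambda_{j+1}$ for some $j\ge0$, there are at least four non-even ones, and*
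$$n_\varepsilon\ge\max\{7,\,2j+1\}.$$

Thus, in every dimension, uniqueness holds for small $\varepsilon$ exactly when $\lambda\le0$ or (H) holds.

**Theorem 3.** *Let $N=3$, $\frac34<\lambda\le1$ and $1+3/\lambda<p\le5$. Then $n_\varepsilon=3$ for small $\varepsilon$, and exactly one of the solutions is even.*

The proof of Theorem 3 uses a result on the whole sphere, which to our knowledge is also new.

**Theorem 4.** *Let $p<p_S$ and $\lambda(p-1)>N$. There is at most one smooth positive radial solution on $\mathbb S^N$ with $u'<0$ on $(0,\pi)$, and any such solution is nondegenerate.*

Condition (H) is the range of the rigidity theorem of Bidaut-Véron and Véron [BV] on the closed sphere; see also [GS]. The quantity $Z_\gamma$ below is a radial form of the trace-free Hessian of $u^{-\gamma}$ used in those papers. Our main observation is that, for one particular $\gamma$, it turns (1) into a cooperative system. This allows two nonconstant solutions to be compared. Shooting from the equator and the Pohozaev functions of Section 4 are adapted from [STW, SW].

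We use standard ODE facts freely. Solutions of (1) extend to $(0,\pi)$. Zeros of nontrivial solutions are simple, and critical points of nonconstant positive solutions are nondegenerate. A solution bounded near $0$ is one of the regular solutions $\phi_\alpha$, defined by $\phi_\alpha(0)=\alpha$ and $\phi_\alpha'(0)=0$. These depend on $\alpha$ in a $C^1$ way.

## 2. Uniqueness

### 2.1 The cooperative system

Put $x=-\cos\tau$, and let a dot denote $d/dx$. Then $\Delta u=(1-x^2)\ddot u-Nx\dot u$. For a positive solution define
$$Y=-\dot u/u,\qquad Z_\gamma=\dot Y+\gamma Y^2,\qquad \omega=(1-x^2)^{(N+2)/2}.$$
We use the constants
$$\kappa=N-\lambda(p-1),\qquad c=\frac{N(p-1)-2}{N+2},\qquad e=p-1-2c=1-\frac{(N-2)p}{N+2},\qquad d=(1+c)e.$$
Always $c>-\frac12$ and $e\le1$. Condition (H) says that $e\ge0$ and $\kappa\ge0$.

Equation (1) reads
$$u^{p-1}=\lambda+(1-x^2)(\dot Y-Y^2)-NxY. \tag{2}$$
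The derivative of the left side is $-(p-1)Yu^{p-1}$. Differentiating (2) and eliminating $u^{p-1}$ gives
$$\ddot Y=(3-p)Y\dot Y+(p-1)Y^3+\frac{(N+2)x(\dot Y+cY^2)+\kappa Y}{1-x^2}.$$
Hence, for every $\gamma$,
$$\frac1\omega\frac{d}{dx}(\omega Z_\gamma)=(3-p+2\gamma)YZ_\gamma+(1+\gamma)(p-1-2\gamma)Y^3+\frac{(N+2)(c-\gamma)xY^2+\kappa Y}{1-x^2}. \tag{3}$$
For $Z=Z_c$ the term in $xY^2$ disappears:
$$\dot Y=-cY^2+Z,\qquad \dot Z=\Big[\frac{(N+2)x}{1-x^2}+(2-e)Y\Big]Z+\Big[dY^2+\frac{\kappa}{1-x^2}\Big]Y. \tag{4}$$

A linear system $\dot D=a_{11}D+a_{12}E$, $\dot E=a_{21}D+a_{22}E$ with continuous coefficients is *cooperative* if $a_{12},a_{21}\ge0$. By Kamke's comparison principle, the sets $\{D,E>0\}$ and $\{D,E\le0\}$ are then invariant as $x$ increases. The set $\{D\ge0\ge E\}$ is invariant as $x$ decreases.

**Lemma 5.** *Let $u_1\ne u_2$ be solutions that vanish at $x_0\in(-1,1)$ and are positive on the same side of $x_0$. Let $2\gamma<p$, $D=Y_2-Y_1$ and $E=Z_{\gamma,2}-Z_{\gamma,1}$. Then $(x-x_0)DE>0$ near $x_0$ on that side.*

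*Proof.* Put $s=x-x_0$, so that $Y_i\sim-1/s$. By (2),
$$\dot D-(Y_1+Y_2)D-\frac{Nx}{1-x^2}D=\frac{u_2^{p-1}-u_1^{p-1}}{1-x^2}. \tag{5}$$
The slopes at $x_0$ differ, so the right side is asymptotic to $K|s|^{p-1}$ with $K\ne0$.

An integrating factor for (5) is $(1-x^2)^{N/2}u_1u_2$, and $u_1u_2D=u_2\dot u_1-u_1\dot u_2$ vanishes at $x_0$. Integration gives $D\sim Ks|s|^{p-1}/(p+2)$. Then (5) gives $s\dot D/D\to p$. Since $E=\dot D+\gamma(Y_1+Y_2)D$, we obtain $sE/D\to p-2\gamma>0$. ∎

### 2.2 Uniqueness and nondegeneracy under (H)

For a Dirichlet solution, $Y\to-\infty$ at the left endpoint and $Y\to+\infty$ at the right endpoint. Under (H), we may read (4) as a linear cooperative system for $(Y,Z)$.

Suppose that $Z\le0$ at some point. If $Y\le0$ there, then $Y\le0$ everywhere to the right. If $Y\ge0$ there, then $Y\ge0$ everywhere to the left. Both are impossible, so $Z>0$ throughout.

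Now let $u_1\neq u_2$ be Dirichlet solutions on the same interval. By (4), $D=Y_2-Y_1$ and $E=Z_2-Z_1$ satisfy
$$\begin{aligned}\dot D&=-c(Y_1+Y_2)D+E,\\ \dot E&=\Big[(2-e)Z_1+d(Y_1^2+Y_1Y_2+Y_2^2)+\frac\kappa{1-x^2}\Big]D+\Big[\frac{(N+2)x}{1-x^2}+(2-e)Y_2\Big]E,\end{aligned} \tag{6}$$
where the subscripts $1,2$ label the solutions. This system is cooperative because $Z_1>0$.

Since $p-2c=1+e>0$, Lemma 5 applies. After relabelling, $D,E>0$ near the left endpoint, and hence everywhere. But Lemma 5 gives $DE<0$ near the right endpoint. This contradiction proves uniqueness.

Suppose that $\varphi\not\equiv0$ solves the linearized Dirichlet problem at $u$. The corresponding variations of $Y$ and $Z$ are $D=-\frac d{dx}(\varphi/u)$ and $E=\dot D+2cYD$. They satisfy (5) and (6) with $u_1=u_2=u$, except that the right side of (5) becomes $(p-1)u^{p-2}\varphi/(1-x^2)$. At each endpoint this is again asymptotic to a nonzero multiple of $|s|^{p-1}$. The same contradiction follows. ∎

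### 2.3 Proof of Theorem 2(a)

In the variable $t=\int_{\pi/2}^\tau\sin^{1-N}\sigma\,d\sigma$, equation (1) becomes
$$u_{tt}+\sin^{2N-2}\tau\,(u^p-\lambda u)=0.$$
For $\lambda\le0$ the nonlinearity is even in $t$ and nonincreasing in $|t|$. By the moving plane theorem [GNN, Theorem 1′], positive Dirichlet solutions of such an equation on a symmetric interval are even and decrease in $|t|$. Thus $Y(0)=0$, and $Y\ge0$ for $x\ge0$.

Take $\gamma=(p-3)/2$. Then $c-\gamma=1-e/2>0$, and the right side of (3) equals
$$(p-1)Y^3+\frac{(N+2)(1-e/2)xY^2+\kappa Y}{1-x^2}.$$
For $x\ge0$ this is increasing in $Y\ge0$. So the differences $D,E$ of Lemma 5, formed from two distinct solutions, satisfy a cooperative system for $x\geq 0$.

We have $D(0)=0$, and by (2) we may label the solutions so that $E(0)=\dot D(0)>0$. Then $D,E>0$ up to the right endpoint, contradicting Lemma 5. ∎

### 2.4 Proof of Theorem 4

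For any positive solution put $M=\omega u^2Z_{(p-1)/2}$. By (3),
$$\dot M=\frac{\omega u^2Y}{1-x^2}\Big(\kappa-\frac{(N+2)e}2\,xY\Big). \tag{7}$$

In Theorem 4 we have $\kappa<0<e$. A smooth radial function on the sphere is a smooth function of $x\in[-1,1]$. By (2), $u^{p-1}-\lambda=\mp NY$ at $x=\pm1$. This is nonzero, since otherwise $u\equiv u_*$. Thus $Y>0$ on $[-1,1]$, and $M(\pm1)=0$.

We claim that $M\ge0$. On $[0,1)$ we have $\dot M<0$, so $M>0$ there. Any component of $\{M<0\}$ therefore lies in $(-1,0)$. On it $\dot Y<0$, so $-xY$ decreases, and so does the bracket in (7). Hence $\dot M$ cannot pass from negative to positive values on that component. This is impossible, since $M$ vanishes at both of its ends.

Put $W=Z/Y$. The inequality $M\ge0$ says that $W\ge-eY/2$. By (4),
$$\dot Y=YW-cY^2,\qquad \frac1\omega\frac d{dx}(\omega W)=(2-e+c)YW-W^2+dY^2+\frac\kappa{1-x^2}.$$
For two distinct solutions let $D=Y_2-Y_1$ and $E=W_2-W_1$, and let $\bar Y,\bar W$ be the arithmetic means. Then
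$$\dot D=(\bar W-2c\bar Y)D+\bar YE,\qquad \frac1\omega\frac d{dx}(\omega E)=AE+BD.$$
Here $A=(2-e+c)\bar Y-2\bar W$ is bounded, and
$$B=(2-e+c)\bar W+2d\bar Y\ge\tfrac12e(2+3c+e)\bar Y>0.$$

The function $F=\omega E\exp(-\int_{-1}^xA)$ vanishes at $\pm1$. On $(-1,1)$, its derivative is a positive multiple of $D$. The two solutions differ at the north pole, so by (2) we may assume $D(-1)>0$. Then $D,F>0$ just to the right of $-1$, and by cooperativity on all of $(-1,1)$. So $F$ is strictly increasing, a contradiction.

A nontrivial radial solution $\varphi$ of the linearized equation on the sphere is nonzero at the north pole. The corresponding variations $D,E$ of $Y,W$ satisfy the same system, with $ND=(p-1)u^{p-2}\varphi\ne0$ at $x=-1$. The same argument excludes it. ∎

## 3. Multiplicity

### 3.1 Solutions forced by the Morse index

**Lemma 6.** *If a Dirichlet solution $u_0$ on $(a,b)$ has Morse index $i$, then $n(a,b)\ge2i-1$.*

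*Proof.* Let $u(\cdot;\beta)$ solve (1) with $u(a)=0$ and $u'(a)=\beta>0$, and put $\beta_0=u_0'(a)$. Let $T(\beta)$ be its first zero in $(a,b]$, or $b$ if there is none. Put
$$w_\beta=\frac{u(\cdot;\beta)-u_0}{\beta-\beta_0}\quad(\beta\neq\beta_0),\qquad w_{\beta_0}=\partial_\beta u(\cdot;\beta_0).$$
Each $w_\beta$ solves a linear second-order equation, with $w_\beta(a)=0$ and $w_\beta'(a)=1$. Let $\vartheta(\beta)$ be its Prüfer angle at $T(\beta)$, starting from $0$ at $a$. Then $\vartheta$ is continuous, and $\vartheta(\beta_0)>i\pi$ by Sturm's theory.

As $\beta\to0$, $w_\beta\to u_0/\beta_0$ in $C^1[a,b]$. So $\vartheta<2\pi$ for small $\beta$.

As $\beta\to\infty$, put $\ell=\beta^{-(p-1)/(p+1)}$. Both $u(a+\ell s;\beta)/(\beta\ell)$ and $w_\beta(a+\ell s)/\ell$ converge in $C^1_{\rm loc}$ to the solution of $V''+|V|^{p-1}V=0$ with $V(0)=0$, $V'(0)=1$. So $\vartheta<2\pi$ for large $\beta$ too.

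Hence $\vartheta$ takes each of the values $2\pi,\dots,i\pi$ on both sides of $\beta_0$. At such a $\beta$ we have $u(T;\beta)=u_0(T)$. This forces $T=b$, so $u(\cdot;\beta)$ is a Dirichlet solution. ∎

Since $N\ge2$, the space $C_c^\infty(0,\pi)$ is dense in $H^1_{\rm rad}(\mathbb S^N)$. This gives the following fact.

**(L)** *If Dirichlet solutions on $(\varepsilon,\pi-\varepsilon)$ converge locally uniformly on $(0,\pi)$, as $\varepsilon\to0$, to a smooth solution $U$ on the sphere, then their Morse index is eventually at least that of $U$.*

For $P=(P_1,P_2)$ with $P_1>0$, let $u_P$ solve (1) with $(u,u')(\pi/2)=P$, and put $\bar P=(P_1,-P_2)$. Let $\zeta(P)$ be the largest zero of $u_P$ in $(0,\pi/2)$, or $0$ if there is none. The function $\zeta$ is continuous. Moreover, $u_P$ is a Dirichlet solution on $(\varepsilon,\pi-\varepsilon)$ exactly when
$$\zeta(P)=\zeta(\bar P)=\varepsilon.$$
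Rescaling to $V''+|V|^{p-1}V=0$ shows that $\zeta(\rho,0)\to\pi/2$ as $\rho\to\infty$. It also shows that for large $\rho$, the solution $u_{(\rho,0)}$ has just one critical point in $[\zeta,\pi-\zeta]$.

**Proof of Theorem 2(b).** Since $\zeta(u_*,0)=0$, the function $\zeta(\cdot,0)$ has a largest zero $\rho_0$. For $\rho>\rho_0$, the number of critical points of $u_{(\rho,0)}$ in $[\zeta,\pi-\zeta]$ is locally constant, hence equal to one. So $u_{(\rho,0)}\le\rho$ there.

Choose $\rho_\varepsilon>\rho_0$ with $\zeta(\rho_\varepsilon,0)=\varepsilon$. Then $\rho_\varepsilon\to\rho_0$ as $\varepsilon\to0$. The limit $U=u_{(\rho_0,0)}$ is positive, even and bounded, so it is a smooth solution on the sphere.

If $U=u_*$, its index is at least two because $\lambda(p-1)>\Lambda_1$. Otherwise $w=U'\not\equiv0$ vanishes at $0,\pi/2,\pi$ and satisfies
$$\Delta w-\lambda w+pU^{p-1}w=(N-1)w/\sin^2\tau.$$
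Its restrictions to the two hemispheres are negative directions for the second variation, so again the index is at least two. Now apply (L) and Lemma 6. ∎

### 3.2 Supercritical exponents

**Lemma 7.** *Let $p>p_S$ and $\lambda\in\mathbb R$. Suppose that solutions $u_n$ are positive on a fixed interval $(0,\delta]$ and converge in $C^1_{\rm loc}(0,\pi)$ to $\phi_\alpha$, where $\alpha\ge0$. Then $u_n=\phi_{\alpha_n}$ for large $n$, and $\alpha_n\to\alpha$.*

*Proof.* It suffices to bound $u_n$ near $0$, uniformly for large $n$. Let $\psi$ be the regular solution of $\Delta\psi=\lambda\psi$ with $\psi(0)=1$. Decrease $\delta$ so that $\psi>0$ on $[0,\delta]$.

For a solution $u>0$ on $(0,\delta]$, put $w=u/\psi$ and $s=\int_\tau^\delta\psi^{-2}\sin^{1-N}$. Then
$$w_{ss}+hw^p=0\quad(s\ge0),\qquad h=\psi^{p+3}\sin^{2N-2}\tau.$$
As $s\to\infty$ we have $h\asymp s^{-m}$ and $sh_s/h\to-m$, where $m=\frac{2N-2}{N-2}$. Since $p>p_S$, we have $2<m<\frac{p+3}2$. Fix $\theta$ with $\frac{2(m-1)}{p+1}<\theta<1$. Below $s\ge s_0$, where $s_0$ is large. Neither $s_0$ nor the constants depend on $u$.

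Put $A=sw_s/w$ and $B=s^2hw^{p-1}$. Since $w$ is positive and concave on $[0,\infty)$, we have $0\le A\le1$. Also $w_s\ge w^p\int_s^\infty h$, so $B\le C$. In particular $w^2/s\to0$. Therefore
$$Q=sw_s^2-\theta ww_s+\frac{2shw^{p+1}}{p+1}=\frac{w^2}s\Big(A^2-\theta A+\frac{2B}{p+1}\Big)$$
tends to $0$ at infinity. Its derivative is
$$Q_s=(1-\theta)w_s^2+hw^{p+1}\Big[\theta+\frac2{p+1}\Big(1+\frac{sh_s}h\Big)\Big]>0.$$
Hence $Q<0$, and so $A<\theta$.

For $L\ge1$ it follows that $w(Ls)\le L^\theta w(s)$. The identity $w_s(s)=w_s(Ls)+\int_s^{Ls}hw^p$ then gives
$$A(s)\le L^{\theta-1}+CL^pB(s).$$
If $B\le1$, take $L=B^{-1/(2p)}$ to get $A\le CB^{(1-\theta)/(2p)}$. So there is $B_0\in(0,1)$ such that
$$sB_s/B=2+sh_s/h+(p-1)A\le-(m-2)/2\quad\text{whenever }B\le B_0.$$
Thus, if $B(s_1)<B_0$, then $B\le B_0(s/s_1)^{-(m-2)/2}$ for $s\ge s_1$. Consequently
$$\log\frac{w(\infty)}{w(s_1)}=\int_{s_1}^\infty A\,\frac{ds}s\le C.$$

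For $\phi_\alpha$ we have $B\to0$, so we can fix $s_1\geq s_0$ with $B(s_1)<B_0$. The same inequality holds for $u_n$ when $n$ is large, which gives the required bound. ∎

**Proof of Theorem 2(c).** Put $\Gamma(\alpha)=(\phi_\alpha,\phi_\alpha')(\pi/2)$.

*Solutions with small data.* The function $v=u_{(\rho,\rho\xi)}/\rho$ solves $\Delta v-\lambda v+\rho^{p-1}|v|^{p-1}v=0$ with data $(1,\xi)$. So $z(\rho,\xi)=\zeta(\rho,\rho\xi)$ extends continuously to $\rho=0$.

Since $\lambda>0$, the function $\psi$ of Lemma 7 is positive and increasing. Put $\xi_0=\psi'(\pi/2)/\psi(\pi/2)>0$. For $\rho=0$ we have two facts.

- If $\xi\le0$, then $v\ge1$ on $(0,\pi/2]$, so $z(0,\xi)=0$.
- If $\xi>\xi_0$, then $\sin^{N-1}\tau\,\psi^2(v/\psi)'$ is a positive constant, so $z(0,\xi)>0$.

Write $\Gamma(\alpha)=\rho_\alpha(1,\xi_\alpha)$. As $\alpha\downarrow0$ we have $\phi_\alpha/\alpha\to\psi$, so $(\rho_\alpha,\xi_\alpha)\to(0,\xi_0)$. By Lemma 7 with $\alpha=0$, it follows that $z(\rho,\xi)>0$ for all small $\rho>0$ and all $\xi\in[-2\xi_0,0]$.

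Fix a small $\alpha_1>0$, with $\rho_\alpha<u_*/2$ for $\alpha\le\alpha_1$. Consider the curvilinear rectangle
$$0\le\alpha\le\alpha_1,\qquad\xi_\alpha\le\xi\le2\xi_0.$$
The function $z(\rho_\alpha,\xi)$ vanishes on the bottom side and is positive on the top side. The function $z(\rho_\alpha,-\xi)$ vanishes on the left side and is positive on the right side. For small $\varepsilon$, the Poincaré–Miranda theorem gives a point where both equal $\varepsilon$. There $\alpha>0$ and $\xi>0$. We obtain a non-even solution and its mirror image, both with $u(\pi/2)<u_*/2$.

*Even solutions.* The function $z(\cdot,0)$ vanishes at $0$ and at $u_*$. It is positive for small $\rho>0$ and for large $\rho$. So it takes every small value $\varepsilon>0$ at least three times.

*Solutions near the constant.* Suppose that $\Lambda_j<\lambda(p-1)<\Lambda_{j+1}$. Both components of $\Gamma'(u_*)$ are nonzero. Otherwise $\partial_\alpha\phi_\alpha|_{\alpha=u_*}$ would be even or odd about $\pi/2$, and hence an eigenfunction on the sphere with eigenvalue $\lambda(p-1)$.

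For $\alpha$ near $u_*$, the curve $\Gamma$ is therefore a graph $P_2=G(P_1)$ with $G'\ne0$. So $\sigma_\pm=\pm P_2-G(P_1)$ are local coordinates centred at $(u_*,0)$. By Lemma 7, near this point,
$$\zeta(P)=0\iff\sigma_+=0,\qquad\zeta(\bar P)=0\iff\sigma_-=0.$$
Apply the Poincaré–Miranda theorem on a small square $0\le\sigma_+\le r$, $-r\le\sigma_-\le0$. For small $\varepsilon$ it gives a Dirichlet solution with $2P_2=\sigma_+-\sigma_->0$ and $P_1>u_*/2$. With its mirror image, this makes four non-even solutions and seven in all.

Since $r$ is arbitrarily small, the last solution can be chosen to converge to $u_*$ as $\varepsilon\to0$. The constant $u_*$ has index $j+1$. So (L) and Lemma 6 give $n_\varepsilon\ge2j+1$. ∎

**Completion of the proof of Theorem 1.** If (H) fails and $\lambda>0$, Theorem 2(b) or 2(c) gives non-uniqueness. It remains to treat $\lambda\le0$ and $p>p_S$.

For $\alpha>0$, the function $\sin^{N-1}\tau\,\phi_\alpha'$ is negative and decreasing as long as $\phi_\alpha>0$. So $\phi_\alpha$ has a first zero $b(\alpha)<\pi$. The first Dirichlet eigenvalue of the cap $\{\tau<b(\alpha)\}$ lies in $(-\lambda,-\lambda+\alpha^{p-1}]$. Hence the $C^1$ function $b(\alpha)$ is not constant. Choose $\alpha_0$ with $b'(\alpha_0)\ne0$, and put $b_0=b(\alpha_0)$.

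Solve (1) with $u(b_0)=0$ and $u'(b_0)=-\beta$. Let $a(\beta)$ be the largest zero in $(0,b_0)$, or $0$ if there is none. This continuous function vanishes at $\beta_0=-\phi_{\alpha_0}'(b_0)$. By Lemma 7 and $b'(\alpha_0)\ne0$, it is positive at all other $\beta$ near $\beta_0$. Therefore $n(a,b_0)\ge2$ for small $a>0$. ∎

## 4. Proof of Theorem 3

By Theorem 2(b), it suffices to show that there are at most three solutions and that at most one is even. Non-even solutions occur in pairs, so exactly one is then even.

Put $k=\sqrt{1-\lambda}\in[0,\frac12)$, $b=\pi-\varepsilon$ and $S(\tau)=\sin(k\tau)/k$, with $S(\tau)=\tau$ if $k=0$. For a positive solution $u$, the function $v=u\sin\tau$ satisfies
$$v''+(k^2+u^{p-1})v=0. \tag{8}$$
For $\eta\in C^3$ define
$$J=\eta v'^2-\eta'vv'+\big(\tfrac12\eta''+k^2\eta\big)v^2+\tfrac2{p+1}\eta u^{p-1}v^2.$$
Differentiation gives
$$J'=\tfrac12(\eta'''+4k^2\eta')v^2+Ku^{p+1},\qquad K=\frac{(p+3)\eta'-2(p-1)\eta\cot\tau}{p+1}\sin^2\tau. \tag{9}$$

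### 4.1 Critical points

**Lemma 8.** *A nonconstant solution that is positive on $[\tau_1,\tau_2]$, where $0\le\tau_1<\tau_2\le\pi/2$, cannot have $u'(\tau_1)=u'(\tau_2)=0$. If $\tau_1=0$, the solution is assumed regular there.*

*Proof.* We may assume that $u$ is strictly monotone on $[\tau_1,\tau_2]$. Let $\psi_1=S$, and let $\psi_2$ solve $\psi_2''+k^2\psi_2=0$ with $\psi_2(\tau_2)=\sin\tau_2$ and $\psi_2'(\tau_2)=\cos\tau_2$.

The functions $y_i=\psi_i/\sin\tau$ solve $(\sin^2\tau\,y')'=\lambda\sin^2\tau\,y$, with $y_1'(0)=y_2'(\tau_2)=0$. So on $(0,\tau_2)$ they are positive and $y_1'>0>y_2'$. In particular $\psi_2$ is concave there, and so $\psi_2'\ge0$.

Take $\eta=\psi_1\psi_2$. Then $\eta'''+4k^2\eta'=0$ and $\eta'/\eta\ge\psi_1'/\psi_1>\cot\tau>0$. Since $p\le5$, we get $K>0$ on $(0,\tau_2)$. Moreover,
$$J=\sin^4\tau\,(y_1u'-y_1'u)(y_2u'-y_2'u)+\tfrac2{p+1}\eta\sin^2\tau\,u^{p+1}.$$
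Applying (9) to the constant solution $u_*$ shows that
$$R:=\lambda^{-1}\sin^4\tau\,y_1'y_2'+\tfrac2{p+1}\eta\sin^2\tau=\int_0^\tau K>0.$$

The function $H=J-Ru^{p+1}$ satisfies $H'=-(p+1)Ru^pu'$. At a critical point of $u$,
$$H=\sin^4\tau\,y_1'y_2'\,u^2\,(1-u^{p-1}/\lambda),$$
with limiting value $0$ at $\tau=0$. In particular $H(\tau_2)=0$.

If $u$ decreases, then $u(\tau_1)\ge u_*$ by (1). So $H(\tau_1)\ge0$ and $H'>0$, a contradiction. If $u$ increases, all these inequalities are reversed. ∎

We apply the lemma on both hemispheres and draw two conclusions.

First, a Dirichlet solution has at most two critical points. Their number is odd, so it has exactly one.

Second, every nonconstant positive radial solution on $\mathbb S^3$ has $u'\ne0$ on $(0,\pi)$. For $p<5$, Theorem 4 shows that there is at most one mirror pair of these, and that they are nondegenerate. For $p=5$ there are none: here $e=0$, and (7) would make $M$ strictly monotone with $M(\pm1)=0$. The only other nonnegative radial solutions are $0$ and $u_*$. They are nondegenerate because $\lambda>0$ and $\Lambda_1=3<\lambda(p-1)\le4<\Lambda_2$.

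### 4.2 Bounded solutions

**Lemma 9.** *Fix $C_0$. For small $\varepsilon$, at most three Dirichlet solutions satisfy $\max u\le C_0$, and at most one of them is even. If $p=5$, none of them is non-even.*

*Proof.* For $\varepsilon\ge0$ and $\beta\in\mathbb R$, solve (8), with $|u|^{p-1}$ in place of $u^{p-1}$, from $v(\varepsilon)=0$ and $v'(\varepsilon)=\beta$. For $\varepsilon=0$ this means $u=\phi_\beta$. The energy
$$v'^2+k^2v^2+\tfrac2{p+1}\sin^{1-p}\tau\,|v|^{p+1}$$
is nonincreasing up to $\pi/2$. So $|v|\le|\beta|\tau$ and $|u|\le\pi|\beta|/2$ there.

Thus (8) and its linearization have bounded coefficients, locally uniformly in $\beta$. By Gronwall's inequality and dominated convergence, $\Gamma_\varepsilon(\beta)=(u,u')(\pi/2)$ and its $\beta$-derivative are continuous in $(\varepsilon,\beta)$ up to $\varepsilon=0$.

The boundary slopes $(\beta_1,\beta_2)=(v'(\varepsilon),-v'(b))$ of a Dirichlet solution form a zero of
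$$F_\varepsilon(\beta_1,\beta_2)=\Gamma_\varepsilon(\beta_1)-\overline{\Gamma_\varepsilon(\beta_2)}.$$
If $u\le C_0$, these slopes are bounded, since they are positive and $\beta_1+\beta_2=\int(k^2+u^{p-1})v$. Their limit points as $\varepsilon\to0$ are zeros of $F_0$ corresponding to nonnegative solutions on the sphere.

At each such zero, nondegeneracy says that $DF_0$ is invertible. So $F_\varepsilon$ has exactly one zero nearby. The zero near $(0,0)$ gives $u\equiv0$. The zero near $(u_*,u_*)$ has $\beta_1=\beta_2$ by symmetry and uniqueness. At most two other zeros of $F_0$ are relevant. They lie off the diagonal and occur only for $p<5$. ∎

Let $\varepsilon\le\pi/8$. For every Dirichlet solution, $v$ is concave, so $v\ge\frac18\max v$ on $[\pi/4,3\pi/4]$. Sturm's comparison theorem gives $\min u^{p-1}\le4$ on that interval. Hence
$$\max v\le8v(\pi/2)\le C,\qquad|v'(\pi/2)|\le C. \tag{10}$$
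An even solution has its only critical point at $\pi/2$, so it is bounded by (10). By Lemma 9, there is at most one even solution for small $\varepsilon$.

### 4.3 The case $p<5$

Use the multiplier $\eta=S(\tau)\cos(k(\pi/2-\tau))$, which is that of Lemma 8 with $\tau_2=\pi/2$. On $(0,\pi/2)$ we have $\eta'\ge\frac12$ and $K\ge\frac{5-p}{p+1}\eta'\sin^2\tau$. Since $J(\varepsilon)\ge0$, (9) and (10) give
$$\int_\varepsilon^{\pi/2}\tau^2u^{p+1}\,d\tau\le C.$$

For $\varepsilon<\tau\le\pi/4$, concavity of $v$ gives $u\ge u(\tau)/4$ on $[\tau,2\tau]$. So $\tau^3u(\tau)^{p+1}\le C$, and
$$\tau u^{p-1}\le C\tau^{1-3(p-1)/(p+1)}.$$
The right side is integrable at $0$ because $p<5$. We can therefore fix $\delta$, independent of $u$ and $\varepsilon$, with $\int_\varepsilon^\delta(k^2+u^{p-1})\tau\,d\tau\le\frac12$.

Let $\beta=v'(\varepsilon)$. Since $v\le\beta\tau$, integrating (8) gives $\beta\le v'(\delta)+\beta/2$. By concavity and (10), $v'(\delta)\le C$ for $\varepsilon\le\delta/2$. Hence $\beta\le C$ and $u\le C$ on $(\varepsilon,\pi/2]$. The same holds on the other hemisphere, and Lemma 9 gives $n_\varepsilon\le3$.

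### 4.4 The case $p=5$

By Lemma 9, non-even solutions satisfy $\max u\to\infty$ as $\varepsilon\to0$. By (10), their maximum point approaches a pole. After reflection, assume that it approaches $0$.

**Step 1: for each $\delta>0$, $u\to0$ uniformly on $[\delta,b]$.**

Here $e=0$, $\kappa<0$ and $M=\omega(3\dot u^2-u\ddot u)$. By (7), $M$ increases up to the maximum point of $u$ and then decreases. It is positive at both endpoints, so $M>0$ throughout. Equivalently, $u^{-2}$ is convex in $x$. Between the maximum point and the equator this gives
$$u(\tau)^{-2}\le(\max u)^{-2}+(1-\cos\tau)\,u(\pi/2)^{-2}.$$

Suppose that $u(\pi/2)$ stays away from zero along a sequence. Then there is $c_0>0$ such that, for each small $r$, eventually $u^4\ge c_0r^{-4}$ on $[r,2r]$. For small $r$ this exceeds $\pi^2/r^2$, and Sturm's theorem produces a zero of $v$ there. This is impossible.

So $u(\pi/2)\to0$, and $\max v\to0$ by (10). Since $u$ decreases after its maximum, the claim follows.

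**Step 2: a multiplier.**

For $\eta\in C^3[0,\pi]$ vanishing at both ends, put $g=\eta'-\eta\cot\tau$. Then $g\in C^1[0,\pi]$, $g(0)=0$ and $g'(0)=\eta''(0)/2$.

The function $\eta_0=S(\tau)S(\pi-\tau)$ solves $\eta'''+4k^2\eta'=0$. It is positive on $(0,\pi)$, has simple zeros at the ends, and satisfies $\eta_0''(0)=-2\cos k\pi<0$. Fix $\delta>0$ so that the corresponding $g$ has $g'<0$ on $[0,2\delta]$.

Choose $\eta_1$ with
$$\eta_1'''+4k^2\eta_1'=-2(\tau-\delta)_+,\qquad\eta_1(0)=\eta_1(\pi)=0.$$
This is possible because $1$ and $S^2$ solve the homogeneous equation. Put $\eta=\eta_0+\mu\eta_1$ and $f=\mu(\tau-\delta)_+$. Fix $\mu>0$ so small that still $\eta>0$ on $(0,\pi)$ and $g'<0$ on $[0,2\delta]$. By Step 1, for small $\varepsilon$,
$$k^2+5u^4<1\ \text{ on }[\delta,b],\qquad8\|g\|_\infty u^4<f\ \text{ on }[2\delta,b]. \tag{11}$$

Let $\mathcal L=d^2/d\tau^2+k^2+5u^4$ and $\chi=\eta v'-\frac12\eta'v$. From (8) and (9),
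$$\mathcal Lv=4u^4v,\qquad\mathcal L\chi=(f-4gu^4)v,$$
$$J'=\big(\tfrac43gu^4-f\big)v^2,\qquad v^2(\chi/v)'=-J-\tfrac23\eta u^4v^2.$$
Since $g<0$ on $(0,2\delta]$, (11) gives $J'<0$ on $(\varepsilon,b)$. Also $J(b)=\eta(b)v'(b)^2>0$. Hence $J>0$, and $\chi/v$ is decreasing.

**Step 3: non-even solutions are nondegenerate and have index one.**

Let $\mathcal L\varphi=0$, $\varphi(\varepsilon)=0$ and $\varphi'(\varepsilon)=1$. By comparison with $v$, the function $\varphi$ has a first zero $\tau_0\in(\varepsilon,b)$. Suppose that it has a next zero $\tau_1\le b$. Since $\tau_1-\tau_0<\pi$, the first inequality in (11) forces $\tau_0<\delta$.

Put $\tilde\chi=\chi+g(\tau_0)v$. Then
$$\mathcal L\tilde\chi=\big[f+4(g(\tau_0)-g)u^4\big]v.$$
By the monotonicity of $g$ and (11), this is negative on $(\varepsilon,\tau_0)$ and positive on $(\tau_0,b)$.

The Wronskian $\varphi\tilde\chi'-\varphi'\tilde\chi$ has derivative $\varphi\mathcal L\tilde\chi$, so it decreases on $[\varepsilon,\tau_1]$. Its initial value is $-\eta(\varepsilon)v'(\varepsilon)<0$. Evaluating it at $\tau_0$ and $\tau_1$ gives $\tilde\chi(\tau_0)<0<\tilde\chi(\tau_1)$. This is impossible because $\tilde\chi/v$ decreases.

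So $\varphi$ has exactly one zero in $(\varepsilon,b]$, and that zero is interior. This means that $u$ is nondegenerate with index one. The property is invariant under reflection, so it holds for every non-even solution.

**Step 4: counting.**

Let $T(\beta)$ be the first zero in $(\varepsilon,\pi)$ of the solution with $v(\varepsilon)=0$ and $v'(\varepsilon)=\beta>0$, or $\pi$ if there is none. The function $T$ is continuous, and it is $C^1$ where $T<\pi$. Dirichlet solutions correspond to the roots of $T=b$.

At a non-even solution, Step 3 gives $T'=-\varphi(b)/v'(b)<0$. Between any two such roots lies a root with $T'\ge0$, and that root must give an even solution. There is at most one even solution, so there are at most two non-even ones. Thus $n_\varepsilon\le3$, and Theorem 3 is proved. ∎
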